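\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Local energy solutions and the local pressure expansion\\ above an arbitrary Lipschitz graph}
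\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lemari\'e-Rieusset's existence theorem for the three-dimensional Navier-Stokes equations above any Lipschitz graph, with the no-slip condition. Local energy solutions exist for a positive time for all uniformly locally square integrable data, and for all time if the local energy of the datum tends to zero at infinity. The boundary need not be smooth, periodic, asymptotically flat or of small slope. We also show that a local Leray solution is mild if and only if its pressure has a local expansion, and that both properties are equivalent to a growth condition on the pressure. In contrast with the whole space and the half-space, decay of the velocity does not imply these properties. No kernel formula is used. The main tool is a large-scale comparison of the Stokes resolvent with potential flow.
\end{abstract}

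\section{Introduction}

Let $g:\R^2\to\R$ be Lipschitz, with $g(0)=0$ and $\|\nb g\|_\infty\le L$, and let $\Om=\{x_3>g(x')\}$. The velocity $u$ and pressure $p$ of a viscous incompressible fluid filling $\Om$ obey
\begin{equation}\label{NS}
\pd_tu-\Delta u+u\cdot\nb u+\nb p=0,\qquad \div u=0,\qquad u|_{\pd\Om}=0,\qquad u|_{t=0}=u_0 .
\end{equation}

The Leray-Hopf construction gives weak solutions of finite energy in any domain. For infinite energy much less is known. In $\R^3$, Lemari\'e-Rieusset \cite{LR} constructed solutions for data in the uniformly local space $L^2_\uloc$, and showed that they can be taken global when the datum decays, at no prescribed rate; see also \cite{KiSe}. The construction depends on an expansion of the pressure into a near part and a convergent far part. Bradshaw and Tsai \cite{BT} proved that this expansion holds exactly for mild solutions, and suggested that their approach would be useful in the half-space. There, the existence theorem is due to Maekawa, Miura and Prange \cite{MMP1,MMP2}; see also \cite{BKO}.

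These works use explicit kernels, which in the half-space come from the horizontal Fourier transform. To our knowledge there is no such theory when the boundary is unbounded and curved, even if it is smooth and periodic. This paper supplies one for every Lipschitz graph.

We first fix notation. Put $d(x)=x_3-g(x')$ and
\[
|x-y|_g=\max\{|x_1-y_1|,|x_2-y_2|,|d(x)-d(y)|\},\qquad D_R(x)=\{y\in\Om:|x-y|_g<R\}.
\]
For $x\in\bar\Om$ we call $D_R(x)$ a \emph{box}. It is a rectangle in the \emph{flat coordinates} $(x',d)$. The index $k$ always runs over the points of $\bar\Om$ whose flat coordinates are integers, and $Q_k=D_1(k)$. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and $f_E$ for the mean of $f$ on $E$. Let $L^2_{\uloc,\sigma}$ consist of the fields with
\[
\|u\|_\uloc:=\sup_k\|u\|_{Q_k}<\infty,\qquad \int_\Om u\cdot\nb\zeta=0\quad\text{for all }\zeta\in C_c^\infty(\R^3),
\]
and let $E^2$ be the subspace on which $\|u\|_{Q_k}\to0$ as $|k|\to\infty$. The local energies of a flow are
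\[
\cE_k(t)=\sup_{0\le s\le t}\|u(s)\|_{Q_k}^2+\int_0^t\|\nb u\|_{Q_k}^2\,ds .
\]

\begin{definition}\label{def.leray}
A pair $(u,p)$ is a \textbf{local Leray solution} on $[0,T]$ with datum $u_0\in L^2_{\uloc,\sigma}$ if:
\begin{enumerate}
\item $\sup_k\cE_k(T)<\infty$, $p\in L^1(0,T;L^2(D))$ for each box $D$, $u$ has zero trace, and the differential equations in \eqref{NS} hold in distributions;
\item $u:[0,T]\to L^2(D)$ is weakly continuous for each box $D$, and $u(0)=u_0$;
\item for all $0\le\phi\in C_c^\infty(\R^3\times\R)$ and $t\in[0,T]$,
\begin{equation}\label{LEI}
\begin{split}
\int_\Om\phi|u|^2(t)+2\int_0^t\!\!\int_\Om\phi|\nb u|^2\le{}&\int_\Om\phi(0)|u_0|^2+\int_0^t\!\!\int_\Om|u|^2(\pd_t\phi+\Delta\phi)\\
&+\int_0^t\!\!\int_\Om(|u|^2u+2pu)\cdot\nb\phi .
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

Note that $\phi$ need not vanish on $\pd\Om$. Items 2 and 3 imply that $u(t)\to u_0$ in each $L^2(D)$.

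Let $H$ and $V$ be the closures of $C^\infty_{c,\sigma}(\Om)$ in $L^2$ and $H^1$, let $\PP$ be the projection onto $H$, and let $A$ be the Stokes operator. Given $x\in\bar\Om$ and $R\ge1$, Lemma \ref{lem.trunc} provides a cut-off function $\theta_R$ and a solenoidal truncation $T_Ru_0\in H$. They are supported in $\overline{D_{4R}(x)}$ and equal $1$ and $u_0$ on $D_R(x)$. Let
\[
U_R(t)=e^{-tA}T_Ru_0-\int_0^te^{-(t-s)A}\PP\div(\theta_R\,u\otimes u)\,ds,
\]
and let $p_R$ be the pressure of this Stokes flow.

\begin{definition}
A local Leray solution is \textbf{mild} if $U_R\to u$ in distributions as $R\to\infty$. Its pressure satisfies the \textbf{local pressure expansion} (LPE) if for all $x$ and $R\ge1$ there is a function $c_{x,R}(t)$ such that, on $D=D_R(x)$,
\begin{equation}\label{LPE}
p=p_R+\sum_{j\ge0}\big(\pi_j-(\pi_j)_D\big)+c_{x,R}(t),\qquad \pi_j=p_{2^{j+1}R}-p_{2^jR},
\end{equation}
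with convergence in $L^1(0,T;L^2(D))$. A local Leray solution with the LPE is a \textbf{local energy solution}.
\end{definition}

The far terms $\pi_j$ are harmonic in $D$. In $\R^3$, $p_R$ is a double Riesz transform of $\theta_R u\otimes u$, and \eqref{LPE} reduces to the expansion in \cite{BT}.

\begin{theorem}\label{thm.exist}
There are $c,C,N>0$, depending only on $L$, such that the following hold.
\begin{enumerate}
\item Every $u_0\in L^2_{\uloc,\sigma}$ has a local energy solution on $[0,T_0]$, where $T_0=c(1+\|u_0\|_\uloc)^{-N}$. Every local energy solution on $[0,T]$ satisfies
\begin{equation}\label{apriori}
\sup_k\cE_k(\min\{T,T_0\})\le C\|u_0\|_\uloc^2 .
\end{equation}
\item Every $u_0\in E^2$ has a local energy solution on $[0,\infty)$.
\end{enumerate}
\end{theorem}

Let $\al_0=\al_0(L)\in(0,1]$ be a H\"older exponent for the Neumann Laplacian, as in \eqref{DG} below. In the half-space $\al_0=1$. Set
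\[
P(t)=\int_0^tp\,ds,\qquad \osc_RP=R^{-3/2}\|P-P_{D_R(0)}\|_{D_R(0)} .
\]

\begin{theorem}\label{thm.equiv}
For a local Leray solution on $[0,T]$ the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is mild;
\item[(b)] $p$ satisfies the LPE;
\item[(c)] $\sup_{t\le T}\osc_RP(t)=O(\log R)$ as $R\to\infty$;
\item[(d)] $\int_0^T\osc_RP(t)\,dt=O(R^\gamma)$ for some $\gamma<\al_0$.
\end{enumerate}
\end{theorem}

In $\R^3$ and in the half-space, spatial decay of the velocity forces the pressure expansion \cite{JS,MMP2}, and it often replaces the expansion in definitions. This is not legitimate here.

\begin{theorem}\label{thm.cone}
In $\Om=\{x_3>-|x'|\}$ there is a nonzero local Leray solution, on some interval $[0,T]$, with $u_0=0$ and $\cE_k(T)\to0$ as $|k|\to\infty$. It is not mild.
\end{theorem}

\noindent\textbf{Comments on Theorems \ref{thm.exist}--\ref{thm.cone}}
\begin{enumerate}
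\item In the half-space the range $\gamma<1$ in (d) is sharp, because of the shear flow driven from rest by $p=-x_1$.

\item We do not obtain global existence for all of $L^2_{\uloc,\sigma}$. That problem is open even in $\R^3$.

\item For bounded data in admissible smooth domains, see Abe and Giga \cite{AG}. Resolvent estimates in Lebesgue spaces on nonsmooth domains are proved in \cite{Shen,GS}. Off-diagonal estimates without kernels, for rough coefficients in the whole space, are due to Tolksdorf \cite{Tol}. For finite energy, Breit \cite{Breit} obtains a local energy inequality up to boundaries which have some smoothness beyond Lipschitz.

\item The difficulty is to sum the influence of the boundary layer. At distance $R$ from a source, the resolvent has $L^2$ norm $O(R^{-1/2-\al})$, where $\al$ may be small. Its gradient has to be summed over $R^3$ unit cubes, so we can afford to lose little more than $R^{1/2}$. We show that the loss is at most $R^{1/2}\log R$. Moreover, the supremum over cubes lies outside the time integral in the local energy. We must therefore sum operator norms, and we do so with a Hilbert-Schmidt estimate.

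\item The iteration in Lemma \ref{lem.morrey} follows the pattern of large-scale regularity in homogenization \cite{AL}. For $f=0$, an $L^{3+\e}$ bound as in Lemma \ref{lem.Lq} is due to Shen \cite{Shen}. The global continuation uses an induction on scales in the spirit of \cite{CKN}, and the splitting argument of \cite{Cal,LR}.
\end{enumerate}

Section \ref{sec.prelim} collects elementary facts. The resolvent is studied in Section \ref{sec.res} and the unsteady Stokes problem in Section \ref{sec.mild}. Theorem \ref{thm.equiv} is proved in Section \ref{sec.equiv}, Theorem \ref{thm.exist} in Sections \ref{sec.local} and \ref{sec.global}, and Theorem \ref{thm.cone} in Section \ref{sec.cone}.

Unless indicated otherwise, constants depend only on $L$, and on $T$ when $T>1$. Dilations preserve $L$, so we rescale freely. The norm of $H^{-1}(D)$ is dual to $\|\nb f\|_D$, and $\langle x\rangle=1+|x|$.

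\section{Boxes and cut-offs}\label{sec.prelim}

Rescaled to unit size, boxes are Lipschitz domains whose character depends only on $L$. The Poincar\'e, Sobolev and trace inequalities thus hold uniformly. So do Bogovskii's estimate for the divergence equation and the inequality $\|\pi-\pi_D\|_D\lec\|\nb\pi\|_{H^{-1}(D)}$; see \cite[Ch.~III]{Galdi}. Cut-off functions are restrictions of functions on $\R^3$, and need not vanish on $\pd\Om$.

We use two facts about harmonic functions. First, there is $\al_0\in(0,1]$ such that, if $\phi\in H^1(D_R)$ is harmonic with zero weak Neumann data on $\pd\Om$, then for concentric boxes
\begin{equation}\label{DG}
\|\nb\phi\|_{D_\rho}\lec(\rho/R)^{1/2+\al_0}\|\nb\phi\|_{D_R},\qquad \rho\le R .
\end{equation}
This is the De Giorgi-Nash theorem, applied after even reflection in flat coordinates. Second, let $\phi\in H^1(D)$ be harmonic in a box of unit size, with $\pd_n\phi\in L^2(\pd D)$. By \cite{JK,Ver}, the nontangential maximal function of $\nb\phi$ is bounded in $L^2(\pd D)$ by $C\|\pd_n\phi\|_{L^2(\pd D)}$. Write $D^s$ for the set of points of $D$ within distance $s$ of $\pd D$. Together with interior estimates, the bound gives
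\begin{equation}\label{JK}
\|\nb\phi\|_{D^s}+s\|\nb^2\phi\|_{D\setminus D^s}\lec s^{1/2}\|\pd_n\phi\|_{L^2(\pd D)},\qquad 0<s\le2 .
\end{equation}

Fix a mollifier supported in $\{y_3>L|y'|,\ |y|<(2+2L)^{-1}\}$. For $0<\de\le1$, let $J_\de$ be convolution with its dilation by $\de$, applied after extension by zero. It preserves $C^\infty_{c,\sigma}(\Om)$ and therefore maps $H$ into $V$.

Given $x\in\bar\Om$ and $R\ge1$, let $\theta_R\in C_c^\infty(\R^3)$ equal $1$ on $D_{2R}(x)$ and $0$ on $\Om\setminus D_{3R}(x)$, with $0\le\theta_R\le1$ and $|\nb\theta_R|\lec1/R$.

\begin{lemma}\label{lem.trunc}
For $u\in L^2_{\uloc,\sigma}$ there is a field $b_R$, vanishing outside $G=D_{4R}(x)\setminus D_R(x)$, such that
\[
T_Ru:=\theta_Ru-b_R\in H,\qquad \sup_k\|b_R\|_{L^6(Q_k)}\lec m:=\|1_Gu\|_\uloc .
\]
\end{lemma}

\begin{proof}
Let $R'=2R$ if $d(x)\le2R$, and $R'=R$ otherwise. In flat coordinates, $G'=D_{4R}\setminus\overline{D_{R'}}$ is a connected union of at most six overlapping rectangles, with sides and overlaps of size comparable to $R$. Hence Bogovskii's estimate holds uniformly on $G'$.

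The function $h=u\cdot\nb\theta_R$ lives on $G'$ and has mean zero. Divide $G'$ into rectangular cells with sides in $[1/2,1]$, and let $\bar h$ be the cellwise mean of $h$, so that $|\bar h|\lec m/R$. Solve $\div b=\bar h$ in $W^{1,4}_0(G')$. Then $\|b\|_\infty\lec R^{1/4}\|\nb b\|_4\lec m$. On each cell, solve the divergence equation with right side $h-\bar h$ in $H^1_0$. Let $b_R$ be the sum of all these fields. Then $T_Ru$ is compactly supported and solenoidal in $\R^3$, so it is the limit of $J_\de T_Ru\in C^\infty_{c,\sigma}(\Om)$.
\end{proof}

\begin{lemma}\label{lem.split}
Let $D$ be a box of radius at least $\de$, and let $\nb\pi=a+\div G$ in $D$ with $a,G\in L^2$. Then $\pi=\pi_1+\pi_2$ with
\[
\|\nb\pi_1\|_D+\de^{-1}\|\pi_2\|_D\lec\|a\|_D+\de^{-1}\|G\|_D .
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_j$ with $|\nb\chi_j|\lec\de^{-1}$, subordinate to sets $K_j=D\cap D_\de(y_j)$, $y_j\in D$, such that the sets $K_j^*=D\cap D_{3\de}(y_j)$ have bounded overlap. Put $\pi_1=\sum\chi_j\pi_{K_j}$. Then
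\[
\de\|\nb\pi_1\|_{K_j}+\|\pi-\pi_1\|_{K_j}\lec\|\pi-\pi_{K_j^*}\|_{K_j^*}\lec\de\|a\|_{K_j^*}+\|G\|_{K_j^*}.
\]
Square and sum.
\end{proof}

\begin{lemma}\label{lem.cacc}
Let $w\in H^1(D_2(x))$ vanish on $\pd\Om$ and solve $-\Delta w+\nb\pi=G$, $\div w=0$. Then
\[
\|w\|_{H^1(D_1)}+\|\pi-\pi_{D_1}\|_{D_1}\lec K:=\|w\|_{H^{-1}(D_2)}+\|G\|_{H^{-1}(D_2)} .
\]
\end{lemma}

\begin{proof}
Let $Y(s)=\|w\|_{H^1(D_s)}$. For $1\le s<t\le2$, put $h=t-s$ and let $\chi$ cut off between $D_s$ and $D_t$. We have $\|\chi w\|^2\lec h^{-1}KY(t)$ and $\|\pi-\pi_{D_t}\|_{D_t}\lec Y(t)+K$. Testing with $\chi^2\bar w$ gives
\[
\|\chi\nb w\|^2\lec h^{-1}KY(t)+h^{-1}(Y(t)+K)\|\chi w\| .
\]
Thus $Y(s)\le\frac12Y(t)+Ch^{-3}K$, and the usual iteration absorbs the first term.
\end{proof}

\section{A resolvent problem at large scales}\label{sec.res}

Let $\la\ne0$, $|\arg\la|\le2\pi/3$ and $\de=|\la|^{-1/2}$. Then $|a+\la^{-1}b|\gtrsim a+\de^2b$ for $a,b\ge0$. Consider
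\begin{equation}\label{res}
w-\la^{-1}\Delta w+\nb\pi=f,\qquad\div w=0,\qquad w|_{\pd\Om}=0 .
\end{equation}
In each local estimate below, $w,f\in H^1$ and \eqref{res} holds in the largest box that appears. Set
\[
N_R(x)=\|w\|_{D_R(x)}+\|f\|_{D_R(x)}+R\|\nb f\|_{D_R(x)} .
\]
Lemma \ref{lem.cacc}, applied on boxes of radius comparable to $\min\{R,\de\}$, gives
\begin{equation}\label{c1}
\min\{R,\de\}\|\nb w\|_{D_{3R/2}}\lec N_{2R}.
\end{equation}
Away from the boundary we have more:
\begin{equation}\label{c2}
R\|\nb w\|_{D_R(x)}\lec N_{2R}(x)\qquad\text{if }d(x)\ge2R .
\end{equation}
Indeed, suppose $R>\de$, and let $\chi$ cut off between $D_R$ and $D_{3R/2}$. The vorticity solves $\omega-\la^{-1}\Delta\omega=\curl f$. Testing with $\chi^2\bar\omega$ and using \eqref{c1} gives $\|\chi\omega\|\lec N_{2R}/R$. This bounds the curl and the divergence of $\chi w$, and hence its gradient.

The next lemma says that $w$ is close to a potential flow on scales larger than $\de$.

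\begin{lemma}\label{lem.approx}
If $R\ge\de$ and $0<s,\rho\le R$, then
\begin{align}
\de\|\nb w\|_{D_R}&\lec(\de/R)^{1/2}N_{2R},\label{a1}\\
\|w\|_{D_R\cap\{d<s\}}&\lec(s/R)^{1/2}N_{2R},\label{a2}\\
\|w\|_{D_\rho}&\lec\big((\rho/R)^{1/2+\al_0}+(\de/R)^{1/2}\big)N_{2R}+\|f\|_{D_R}.\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Normalize $R=1$ and $N_2=1$, and let $D=D_{3/2}$. By \eqref{c1} and Lemma \ref{lem.split}, after subtracting a constant we have $\pi=\pi_1+\pi_2$ with $\|\pi_1\|_{H^1(D)}\lec1$ and $\|\pi_2\|_D\lec\de$. Let $\chi$ be a smooth cut-off between $D_1$ and $D_{5/4}$. Then $W=\chi w\in H^1_0(D)$ solves
\[
W-\la^{-1}\Delta W+\nb(\chi\pi)=m+e,
\]
where
\[
m=\chi f+\pi_1\nb\chi,\qquad e=\pi_2\nb\chi-\la^{-1}(2\nb\chi\cdot\nb w+w\Delta\chi).
\]
We have $\|m\|_{H^1(D)}\lec1$ and $\|e\|_D\lec\de$.

Define $h=m+\nb\phi$ by requiring that $W-h$ be orthogonal to $\nb H^1(D)$. Then $\Delta\phi=w\cdot\nb\chi-\div m$ is bounded in $L^2(D)$, and $\pd_n\phi=-m\cdot n$ is bounded in $L^2(\pd D)$. Subtracting a Newtonian potential, we write $h$ as a field bounded in $H^1(D)$ plus a harmonic gradient to which \eqref{JK} applies. Hence
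\begin{equation}\label{hlayer}
\|h\|_{D^s}+s\|\nb h\|_{D\setminus D^s}\lec s^{1/2},\qquad 0<s\le2 .
\end{equation}

We claim that
\begin{equation}\label{X}
X:=\|W-h\|_D+\de\|\nb W\|_D\lec\de^{1/2}.
\end{equation}
With $\Pi=\chi\pi+\phi$ we have $W-h-\la^{-1}\Delta W+\nb\Pi=e$. Lemma \ref{lem.split} gives $\Pi=\Pi_1+\Pi_2$ with $\|\nb\Pi_1\|+\de^{-1}\|\Pi_2\|\lec X+\de$. Let $\eta$ vanish on $D^\de$ and equal $1$ outside $D^{2\de}$, with $|\nb\eta|\lec\de^{-1}$. Test with $z=W-\eta h\in H^1_0(D)$. Since $\nb\Pi_1$ is orthogonal to $W-h$,
\begin{align*}
\|W-h\|^2+\la^{-1}\|\nb W\|^2={}&-\big(W-h+\nb\Pi_1,(1-\eta)h\big)+\la^{-1}\big(\nb W,\nb(\eta h)\big)\\
&+(\Pi_2,\div z)+(e,z).
\end{align*}
Here $\div z=(1-\eta)w\cdot\nb\chi-h\cdot\nb\eta$. By \eqref{hlayer},
\[
\|(1-\eta)h\|\lec\de^{1/2},\qquad\|\nb(\eta h)\|+\|\div z\|\lec\de^{-1/2}.
\]
Thus $X^2\lec\de^{1/2}(X+\de)$, which proves \eqref{X} and \eqref{a1}.

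For $s\ge\de$, \eqref{a2} follows from \eqref{hlayer} and \eqref{X}. For $s<\de$, use $\|W\|_{\{d<s\}}\lec s\|\nb W\|$.

In $D_1$ we have $h=f+\nb\phi$, and $h$ is orthogonal to $\nb\zeta$ whenever $\zeta\in H^1(D_1)$ vanishes on $\Om\cap\pd D_1$. Subtract from $\phi$ the solution of this variational equation that vanishes on $\Om\cap\pd D_1$. Its gradient has norm at most $\|f\|_{D_1}$, and the difference satisfies \eqref{DG}. With \eqref{X}, this gives \eqref{a3}.
\end{proof}

From now on we fix
\[
\al=\al_0/4,\qquad \beta=\al/4,\qquad q=3+\al,\qquad \kappa=\frac32-\frac3q>\frac12+\beta .
\]

\begin{lemma}\label{lem.morrey}
For $\de\le\rho\le R$ we have $N_\rho\lec(\rho/R)^{1/2+\al}N_R$. If $f=0$, then $\al$ may be replaced by any number less than $\al_0$, with a constant depending on that number.
\end{lemma}

\begin{proof}
By Sobolev's inequality, $\|f\|_{D_\rho}+\rho\|\nb f\|_{D_\rho}\lec(\rho/R)N_R$. For $\tau\le1/2$, $K\ge2$ and $K\de\le\rho\le R$, \eqref{a3} therefore gives
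\[
N_{\tau\rho}\le C(\tau^{1/2+\al_0}+K^{-1/2})N_\rho+C(\rho/R)N_R .
\]
The last term is absent when $f=0$. Choose $\tau$, and then $K$, so that the coefficient of $N_\rho$ is at most $\frac12\tau^{1/2+\al}$, and iterate. The range $\de\le\rho\le K\de$ follows by monotonicity.
\end{proof}

\begin{lemma}\label{lem.Lq}
If $R\ge\de$ and $0<s\le R$, then
\begin{equation}\label{Lq}
R^\kappa\|w\|_{L^q(D_R)}+(sR)^{1/2}\|\nb w\|_{D_R\cap\{d>s\}}\lec N_{8R}.
\end{equation}
Let $\mathcal X_R$ be the closure in $L^2(D_R)$ of the solutions with $f=0$. For $R\ge\de$ and $\rho\le R$, restriction from $\mathcal X_{8^5R}$ to $L^2(D_\rho)$ has Hilbert-Schmidt norm at most $C(\rho/R)^\kappa$.
\end{lemma}

\begin{proof}
Let $R=N_8=1$. Cover $D_1$ by the following layers: $\{d<2\de\}$, to which we assign $s=\de$; the sets $\{2s\le d<4s\}$ for $s=2^j\de\le1$; and $\{d\ge2\}$, with $s=1$. Cover the part of each layer in $D_1$ by boxes $D_s(y)$ centered in it, whose doubles have bounded overlap.

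By \eqref{c1} or \eqref{c2}, $s\|\nb w\|_{D_s(y)}\lec N_{2s}(y)$. By Lemma \ref{lem.morrey}, $N_{2s}(y)\lec s^{1/2+\al}$. By \eqref{a2} and the trace inequality for $f$, $\sum_yN_{2s}(y)^2\lec s$. So the layer contributes $O(s^{-1})$ to $\int|\nb w|^2$. By Sobolev's inequality, its contribution to $\int|w|^q$ is at most
\[
Cs^{3-3q/2}\sum_yN_{2s}(y)^q\lec s^{3-3q/2+(q-2)(1/2+\al)+1}=s^{\al^2}.
\]
Summing over the layers proves \eqref{Lq}.

Now divide $D_1$ into $O(s^{-3})$ cells of size $s$. By \eqref{a2}, \eqref{Lq} and Poincar\'e's inequality, $w$ differs from its cellwise mean by $O(s^{1/2})$ in $L^2$. The $n$-th singular value of the restriction $\mathcal X_{8R}\to\mathcal X_R$ is therefore $O(n^{-1/6})$, uniformly for $R\ge\de$. A product of four such maps has singular values $O(n^{-2/3})$, so it is Hilbert-Schmidt. Finally, restriction from $\mathcal X_{8R}$ to $L^2(D_\rho)$ has norm $O((\rho/R)^\kappa)$, by \eqref{Lq} and H\"older's inequality.
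\end{proof}

We turn to solutions on all of $\Om$. The operator $\cR_\la=\la(\la+A)^{-1}\PP$ is uniformly bounded on $L^2(\Om)$, and its adjoint is $\cR_{\bar\la}$. For $w=\cR_\la f$ define
\[
a_k(f,\la)=\de^{1/2}\|\nb w\|_{Q_k}+[w]_{q,k}+\|\nb f\|_{Q_k},\qquad [w]_{q,k}=\|w-w_{Q_k}\|_{L^q(Q_k)} .
\]

\begin{proposition}\label{prop.sum}
Let $|\la|\ge1$. For $R\ge1$ and $f\in H^1_0(D_R(x))$,
\begin{equation}\label{sum1}
\sum_ka_k(f,\la)\lec R^{3/2}\log(2R)\|\nb f\|_\Om .
\end{equation}
There is a constant $M_0$ such that, for $0<\rho\le2$,
\begin{equation}\label{sum2}
\sum_{|k-x|_g\ge M_0}\langle k-x\rangle^{2\beta}\sup\big\{a_k(f,\la):f\in L^2(D_\rho(x)),\ \|f\|\le1\big\}\lec\rho^\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Put $b_k=N_8(k)$ if $d(k)\le2$, and $b_k=\|\nb w\|_{Q_k}+\|\nb f\|_{Q_k}$ otherwise. Then $a_k\lec b_k$, by \eqref{a1}, \eqref{Lq} and the Sobolev-Poincar\'e inequality. Group the lattice into the layers $\mathcal L_1=\{d\le2\}$ and $\mathcal L_s=\{s<d\le2s\}$, $s=2,4,\dots$. For $M\ge10$, \eqref{a2} and \eqref{Lq} give
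\begin{equation}\label{layer}
\sum_{k\in\mathcal L_s,\ |k-y|_g<M}b_k^2\lec\frac{N_{16M}(y)^2}{M\min\{s,M\}} .
\end{equation}
This sum has $O(M^2\min\{s,M\})$ terms, and it is nonempty for $O(\log M)$ values of $s$. By the Cauchy-Schwarz inequality in each layer,
\begin{equation}\label{l1}
\sum_{|k-y|_g<M}b_k\lec M^{1/2}(\log M)\,N_{16M}(y).
\end{equation}

With $y=x$ and $M$ a fixed large multiple of $R$, this bounds the near part of \eqref{sum1}. For larger dyadic $M$, cover the shell $M\le|k-x|_g<2M$ by boundedly many boxes of radius $M/32$ centered in it. Their enlargements by $16$ lie in $\Om_M=\Om\setminus D_{M/2}(x)$. If $h$ is supported in $\Om_M$, then $\cR_{\bar\la}h$ solves the homogeneous problem in $D_{M/2}(x)$. Lemma \ref{lem.morrey} and duality thus give
\[
\|w\|_{\Om_M}\lec(R/M)^{1/2+\al}\|f\|\lec(R/M)^{1/2+\al}R\|\nb f\| .
\]
Inserting this in \eqref{l1} and summing over $M$ proves \eqref{sum1}.

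For \eqref{sum2}, let $(f_n)$ be an orthonormal basis of $L^2(D_\rho(x))$. On distant shells $b_k$ is a Hilbert seminorm of $f$, so $\sup_{\|f\|\le1}b_k(f)^2\le\sum_nb_k(f_n)^2$. Moreover, $\big(\sum_n\|\cR_\la f_n\|^2_{\Om_M}\big)^{1/2}$ is the Hilbert-Schmidt norm of $\cR_{\bar\la}:L^2(\Om_M)\to L^2(D_\rho)$. For $M\ge M_0:=4\cdot8^5$ this map factors as
\[
L^2(\Om_M)\to\mathcal X_{M/2}\to\mathcal X_{2\cdot8^5}\to L^2(D_\rho).
\]
By Lemmas \ref{lem.morrey} and \ref{lem.Lq}, its Hilbert-Schmidt norm is $O(M^{-1/2-\al}\rho^\kappa)$. Sum \eqref{layer} over $n$, and then apply Cauchy-Schwarz as before. The shell contributes $O(M^{2\beta-\al}(\log M)\rho^\kappa)$ to \eqref{sum2}. This is summable because $2\beta<\al$.
\end{proof}

\section{The mild formulation}\label{sec.mild}

Define $\sigma$ by $1/\sigma=(1-\vartheta)/q+\vartheta/2$, where $\vartheta>0$ is fixed so small that
\begin{equation}\label{theta}
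\sigma>3,\qquad(1-2\vartheta)\beta>3\vartheta,\qquad(1-\vartheta)(1+\kappa)\ge\tfrac32+\beta .
\end{equation}
Let $r=2\sigma/(\sigma+3)\in(1,4/3)$. Primes denote conjugate exponents. We consider
\begin{equation}\label{stokes}
\pd_tU-\Delta U+\nb\Pi=-\div F,\qquad\div U=0,\qquad U|_{\pd\Om}=0,\qquad U(0)=u_0 .
\end{equation}
The tensor $F$ is extended by zero, and its divergence is taken in $\R^3$. We call $(u_0,F)$ \emph{admissible} if $u_0\in L^2_{\uloc,\sigma}$, $\div F$ is a function, and the sequence
\[
m_k=\|u_0\|_{Q_k}+\|F_k\|_{L^r(0,T)},\qquad F_k(t)=\|F(t)\|_{Q_k}+\|\div F(t)\|_{L^{\sigma'}(Q_k)},
\]
is bounded. For such a sequence put
\[
\cM_x(m)=\sup_k\,\langle k-x\rangle^{-\beta}m_k .
\]

Suppose $u$ and $b$ are solenoidal with zero trace, and $F=u\otimes b$, so that $\div F=b\cdot\nb u$. On $Q_k$ we have
\[
\|b\cdot\nb u\|_{\sigma'}\lec\|b\|_2^{1-3/\sigma}\|b\|_{H^1}^{3/\sigma}\|\nb u\|_2,\qquad\|F\|_2\le\|u\|_4\|b\|_4 .
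\]
Consequently
\begin{equation}\label{nonlin}
\|F_k\|_{L^r(0,T)}\lec\cE_k(u)^{1/2}\cE_k(b)^{1/2}.
\end{equation}

For compactly supported admissible data, let $U$ be given by Duhamel's formula. Since $\|e^{-tA}\|_{H\to L^\sigma}\lec t^{-\frac32(\frac12-\frac1\sigma)}$ and $\sigma<6$, duality and Young's inequality show that $U\in L^r(0,T;V)$.

\begin{proposition}\label{prop.stokes}
For these data there is a pressure $\Pi$ solving \eqref{stokes}, and
\begin{equation}\label{s1}
\|\pd_tU\|_{L^rH^{-1}(D_2(x))}+\|U\|_{L^rH^1(D_1(x))}+\|\Pi-\Pi_{D_1(x)}\|_{L^rL^2(D_1(x))}\lec\cM_x(m).
\end{equation}
If $u_0$ and $F$ vanish in $D_{1/8}(x)$, then
\begin{equation}\label{s2}
\|\pd_tU\|_{L^rH^{-1}(D_\rho(x))}\lec\rho^{3/2+\beta}\cM_x(m),\qquad0<\rho\le1 .
\end{equation}
Finally, for all $R\ge1$,
\begin{equation}\label{s3}
\sup_{t\le T}\ \osc_R\int_0^t\Pi\,ds\lec\log(2R)\sup_km_k .
\end{equation}
\end{proposition}

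\begin{proof}
Extending $F$ by zero, we may assume $T\ge1$. Let $\Gamma=\{2+\tau e^{\pm2\pi i/3}:\tau\ge0\}$. For $\la\in\Gamma$ we have $|\la|\ge1$ and $\|e^{\la t}\|_{L^\ell(0,T)}\lec|\la|^{-1/\ell}$. For $f\in H^1_0(\Om)$, put $v(t)=e^{-tA}\PP f$ and $w_\la=\cR_\la f$. Then
\begin{equation}\label{contour}
v(t)=\frac1{2\pi i}\int_\Gamma e^{\la t}w_\la\frac{d\la}\la,\qquad v(t)-f=\frac1{2\pi i}\int_\Gamma e^{\la t}(w_\la-f)\frac{d\la}\la .
\end{equation}
Let $\chi_k$ be a uniformly Lipschitz partition of unity subordinate to the $Q_k$. Duhamel's formula and an integration by parts give
\begin{equation}\label{dual}
\langle U(t),f\rangle=\langle u_0,v(t)\rangle-\sum_k\int_0^t\big\langle\div(\chi_kF(s)),\,v(t-s)-v(t-s)_{Q_k}\big\rangle\,ds .
\end{equation}
The $k$-th integrand is bounded by $CF_k(s)[v(t-s)]_{\sigma,k}$.

To treat the first term, test \eqref{res} with $J_\de u_0\in V$. This yields
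\[
\langle u_0,w_\la-f\rangle=\langle u_0,(I-J_\de^*)(w_\la-f)\rangle-\la^{-1}\langle\nb J_\de u_0,\nb w_\la\rangle .
\]
Both terms are controlled by $\de$ times local norms of $\nb w_\la$ and $\nb f$, so
\begin{equation}\label{datum}
|\langle u_0,w_\la-f\rangle|\lec|\la|^{-1/4}\sum_k\|u_0\|_{D_3(k)}\,a_k(f,\la).
\end{equation}

\emph{1. The time derivative.} We prove the first bound in \eqref{s1} together with \eqref{s2}. For the former, take $\rho=2$ and sum over all $k$. Once it is known, a fixed dilation reduces \eqref{s2} to data vanishing in $D_{M_0+3}(x)$, and then we sum only over $|k-x|_g\ge M_0$. Let $f$ range over the unit ball of $H^1_0(D_\rho(x))$, and put $A_k(\la)=\sup_fa_k(f,\la)$. In both cases Proposition \ref{prop.sum} gives
\begin{equation}\label{Ak}
\sum_k\langle k-x\rangle^{2\beta}A_k(\la)\lec\rho^{1+\kappa}.
\end{equation}

By \eqref{sum1}, $\|\nb w_\la\|_\Om\lec|\la|^{1/4}$. For $t\le1$ the spectral theorem then gives
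\[
\|v'(t)\|_\Om\lec t^{-1/2}\|\nb w_{1/t}\|_\Om\lec t^{-3/4},
\]
and the resulting bound is clear for $t\ge1$. Interpolating with the $L^q$ bound from \eqref{contour}, we get
\[
[v'(t)]_{\sigma,k}\lec\gamma_k(t):=t^{-3\vartheta/4}\Big(\int_\Gamma|e^{\la t}|A_k(\la)\,|d\la|\Big)^{1-\vartheta}.
\]
By H\"older's inequality in $k$, \eqref{theta} and \eqref{Ak},
\[
\sum_k\langle k-x\rangle^\beta\gamma_k(t)\lec t^{-1+\vartheta/4}\rho^{3/2+\beta}.
\]
This is integrable in time. In particular $v-v_{Q_k}$ is absolutely continuous in $L^\sigma(Q_k)$ up to $t=0$, and
\[
[v(0)]_{\sigma,k}\lec\gamma_k^0:=\int_\Gamma|e^\la|A_k\,|d\la|+\int_0^1\gamma_k\,dt,\qquad\sum_k\langle k-x\rangle^\beta\gamma_k^0\lec\rho^{3/2+\beta}.
\]
We may now differentiate \eqref{dual}. Using \eqref{contour} and \eqref{datum},
\[
|\pd_t\langle U,f\rangle|\lec\sum_k\Big(\|u_0\|_{D_3(k)}\int_\Gamma|e^{\la t}||\la|^{-1/4}A_k\,|d\la|+\gamma_k^0F_k(t)+(\gamma_k*F_k)(t)\Big).
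\]
The right side does not depend on $f$. Since $1/4+1/r>1$, its $L^r$ norm is $O(\rho^{3/2+\beta}\cM_x(m))$, as required.

The pressure now exists at almost every time by de Rham's theorem. Lemma \ref{lem.cacc}, with $G=-\pd_tU-\div F$, gives the rest of \eqref{s1}.

\emph{2. Large boxes.} Let $\sup m_k=1$, and let $f\in H^1_0(D_R(0))$ satisfy $\|\nb f\|=1$. Then
\[
\Big\langle\int_0^t\Pi\,ds,\div f\Big\rangle=\langle U(t)-u_0,f\rangle+\int_0^t\langle\nb U-F,\nb f\rangle\,ds .
\]
By \eqref{s1}, the last term is at most $C\sum_k\|\nb f\|_{Q_k}\lec R^{3/2}$. By \eqref{contour}--\eqref{datum} and \eqref{sum1}, the first is at most
\[
C\int_\Gamma\big(|\la|^{-5/4}+|\la|^{-1-1/r'}\big)\sum_ka_k(f,\la)\,|d\la|\lec R^{3/2}\log(2R).
\]
This proves \eqref{s3}.
\end{proof}

Now let $(u_0,F)$ be any admissible pair. Take compactly supported admissible pairs, with $\sup_km_k$ uniformly bounded, which agree with $(u_0,F)$ on boxes exhausting $\Om$. An example is $(T_Ru_0,\theta_RF)$. If two such pairs agree on $D_R(x)$, their difference has $\cM_x(m)=O(R^{-\beta})$. Hence the solutions converge in the norms of \eqref{s1}, and the limit does not depend on the approximation. We denote it by
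\[
(U,\Pi)=\cS(u_0,F),
\]
the pressure being defined up to a function of time. The map $\cS$ is linear and commutes with scaling, and \eqref{stokes} and \eqref{s1}--\eqref{s3} hold for it. A local Leray solution is mild exactly when $u$ is the velocity of $\cS(u_0,u\otimes u)$.

\section{Mild solutions and LPE solutions coincide}\label{sec.equiv}

\begin{proof}[Proof of Theorem \ref{thm.equiv}]
Let $(U,\Pi)=\cS(u_0,u\otimes u)$. The series in \eqref{LPE} telescopes, so the LPE states that $\nb p=\nb\Pi$. Therefore (a) implies (b), and (b) implies (c) by \eqref{s3}. Clearly (c) implies (d).

Assume (d), and choose the exponents so that $0<\gamma<\gamma'<\al_0$. Put
\[
Z=\int_0^t(u-U)\,ds,\qquad \Lambda=\int_0^t(p-\Pi)\,ds .
\]
Then $\pd_tZ-\Delta Z+\nb\Lambda=0$ and $Z(0)=0$. By \eqref{s1}, $\|Z(t)\|_\uloc$ is bounded, and by \eqref{s3}, $\Lambda$ satisfies (d). In this proof boxes are centered at $0$, and constants may depend on the solution. If $\chi$ cuts off between $D_R$ and $D_{2R}$, testing with $\chi^2Z$ gives
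\[
\frac d{dt}\|\chi Z\|^2\lec R^{1/2}(\osc_{2R}\Lambda)\|\chi Z\|+R .
\]
Hence
\begin{equation}\label{Z}
\sup_{t\le T}\|Z(t)\|_{D_R}\lec R^{1/2+\gamma},\qquad R\ge1 .
\end{equation}

Let $z(\la)=\int_0^Te^{\la(T-t)}Z(t)\,dt$. For real $\la\ge1$ it solves \eqref{res} with $f=-Z(T)/\la$. The field $z-\cR_\la(1_{D_M}f)$ solves the homogeneous problem in $D_M$, and by \eqref{Z} its norm there is at most $C_\la M^{1/2+\gamma}$. By Lemma \ref{lem.morrey} with exponent $\gamma'$, it tends to zero locally as $M\to\infty$. Fix $\rho\ge1$, and split $f$ into its parts on $D_\rho$ and on the shells $D_{2^{j+1}\rho}\setminus D_{2^j\rho}$. Applying Lemma \ref{lem.morrey} to the contribution of each shell, we obtain
\[
\|z(\la)\|_{D_\rho}\lec\la^{-1}\sum_{j\ge0}2^{-j(1/2+\gamma')}(2^j\rho)^{1/2+\gamma}\le C_\rho\la^{-1}.
\]

We finish with a classical argument for finite Laplace transforms. The $L^2(D_\rho)$-valued function $z$ is entire of exponential type. It is bounded on the left half-plane and on the positive axis. By the Phragm\'en-Lindel\"of theorem in the two remaining quadrants, it is bounded, hence constant, hence zero. Thus $Z=0$ and $u=U$.
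\end{proof}

\section{Local existence}\label{sec.local}

\begin{lemma}\label{lem.apriori}
The bound \eqref{apriori} holds with $N=r'$ and $c$ small. If $u_0\in E^2$, then also $\cE_k(\min\{T,T_0\})\to0$ as $|k|\to\infty$.
\end{lemma}

\begin{proof}
Let $t\le\min\{T,1\}$. Cover $Q_k$ by boxes $D_{1/2}(x)$, $x\in Q_k$, and use \eqref{LEI} with cut-offs between $D_{1/2}(x)$ and $D_1(x)$. We may subtract $p_{D_1(x)}$ from $p$. By H\"older's inequality, \eqref{nonlin} and \eqref{s1},
\begin{equation}\label{key}
\cE_k(t)\lec\|u_0\|^2_{D_2(k)}+\|u\|_{L^{r'}(0,t;L^2(D_2(k)))}\ \cM_k\big(\cE_\cdot(t)^{1/2}+\cE_\cdot(t)\big).
\end{equation}
Put $\cE=\sup_k\cE_k$ and $I(t)=\|\cE^{1/2}\|_{L^{r'}(0,t)}\le t^{1/r'}\cE(t)^{1/2}$. Then
\[
\cE(t)\le C\|u_0\|_\uloc^2+C\big(t^{1/r'}+I(t)\big)\cE(t).
\]
As long as $C(t^{1/r'}+I(t))\le1/2$, we have $\cE(t)\le2C\|u_0\|^2_\uloc$, and so $I(t)\lec t^{1/r'}\|u_0\|_\uloc$. Since $I$ is continuous, this persists up to time $\min\{T,T_0\}$.

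If $u_0\in E^2$, let $\ell=\limsup_{|k|\to\infty}\cE_k(t)$. For a bounded sequence $m$ we have $\limsup_k\cM_k(m)=\limsup_km_k$. So \eqref{key} gives $\ell\le Ct^{1/r'}(1+\cE(t)^{1/2})\ell\le\ell/2$, and $\ell=0$.
\end{proof}

\begin{lemma}\label{lem.compact}
Let $u^n,b^n$ be solenoidal fields with zero trace and uniformly bounded local energies on $[0,T]$. Suppose $(u^n,p^n)=\cS(u_0^n,u^n\otimes b^n)$ satisfies items 2 and 3 of Definition \ref{def.leray}, with $|u^n|^2b^n$ in place of $|u|^2u$. Suppose that $u_0^n\to u_0$ and $b^n-u^n\to0$ in $L^2$ on bounded sets. Then a subsequence converges to a local energy solution with datum $u_0$.
\end{lemma}

\begin{proof}
Normalize $p^n$ to have mean zero on $D_1(0)$. On each box, \eqref{nonlin} and \eqref{s1} bound $\pd_tu^n$ in $L^rH^{-1}$ and $p^n$ in $L^rL^2$. By the Aubin-Lions lemma and interpolation, along a subsequence $u^n\to u$ strongly in $L^3L^3$ and $L^{r'}L^2$. We may also assume that $u^n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, that $b^n\to u$ in $L^3L^3$, and that $p^n\rightharpoonup p$ in $L^rL^2$. Thus the equations and \eqref{LEI} pass to the limit. So does \eqref{s3}, and Theorem \ref{thm.equiv} applies.
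\end{proof}

We next solve for finite energy perturbations of a small background. Define
\[
\|a\|_*=\sup_{x\in\bar\Om,\ 0<\rho\le1}\rho^{-1/2-\beta}\|a\|_{D_\rho(x)} .
\]
Extend $a$ by zero. A dyadic decomposition gives $(1-\Delta)^{-1}|a|^2\lec\|a\|_*^2$ on $\R^3$. Schur's test for the operator $|a|(1-\Delta)^{-1}|a|$ then gives
\begin{equation}\label{kato}
\big\||a|w\big\|_2\lec\|a\|_*\|w\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem.pert}
There is $\e_1>0$ with the following property. Let $a$ be a local energy solution on $[0,T]$ with $\sup_t\|a(t)\|_*\le\e_1$, and let $w_0\in H$ have compact support. Then there is a local energy solution $u$ on $[0,T]$ with datum $a(0)+w_0$ and $\sup_t\|u(t)-a(t)\|_\Om<\infty$.
\end{lemma}

\begin{proof}
For $0<\de\le1$ consider
\[
w'+Aw=-\PP\div G,\qquad G=w\otimes(a+J_\de w)+a\otimes J_\de w,\qquad w(0)=w_0 .
\]
The first part of $G$ does not contribute to the energy balance. By \eqref{kato}, the second contributes at most $C\e_1\|w\|_{H^1}^2$. If $\e_1$ is small, Galerkin's method gives a solution bounded in $L^\infty H\cap L^2V$, uniformly in $\de$. For fixed $\de$ we have $G\in L^2L^2$. Hence $w\in C([0,T];H)$, and since $\theta_RG\to G$ in $L^2L^2$, $w$ is the velocity of $\cS(w_0,G)$.

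Put $u=a+w$ and $b=a+J_\de w$. By linearity, $(u,p)=\cS(a(0)+w_0,u\otimes b)$ for some $p$. On each box, $u\otimes b\in L^2L^2$ by \eqref{kato}, and $p\in L^rL^2$. Mollify the equation in time and test with $\phi$ times the mollified velocity. The pressure enters only through $pu\cdot\nb\phi$, so in the limit we obtain the local energy equality between almost any two times. Strong continuity at $t=0$ and weak continuity give the inequality needed in Lemma \ref{lem.compact}. Now let $\de\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exist}, part 1]
Lemma \ref{lem.pert} with $a=0$ gives local energy solutions on $[0,1]$ with data $T_Ru_0$. Since $\|T_Ru_0\|_\uloc\lec\|u_0\|_\uloc$, Lemma \ref{lem.apriori} bounds them uniformly on $[0,T_0]$, after $c$ is decreased. Let $R\to\infty$ and apply Lemma \ref{lem.compact}.
\end{proof}

\section{Global existence for decaying data}\label{sec.global}

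To restart the solution with Lemma \ref{lem.pert}, we need its far field to be small in $\|\cdot\|_*$.

\begin{lemma}\label{lem.reg}
There is $\e_2>0$ such that, if a local energy solution on $[0,1]$ satisfies $\cM_x(\cE_\cdot(1)^{1/2}+\cE_\cdot(1))\le\e\le\e_2$, then
\[
\|u(1)\|_{D_\rho(x)}\lec\e\rho^{1/2+\beta},\qquad0<\rho\le1 .
\]
\end{lemma}

\begin{proof}
All boxes are centered at $x$. Let $\rho_n=4^{-n}$ and $I_n=[1-\rho_n^2,1]$. We use the scale invariant quantities
\begin{align*}
e_n&=\rho_n^{-1}\Big(\sup_{I_n}\|u\|^2_{D_{\rho_n}}+\int_{I_n}\|\nb u\|^2_{D_{\rho_n}}\,dt\Big),\\
Y_n(U)&=\rho_n^{-3/2}\sup_{I_n}\|U\|_{H^{-1}(D_{\rho_n})}+\rho_n^{-3/2+2/r'}\|\pd_tU\|_{L^r(I_n;H^{-1}(D_{\rho_n}))} .
\end{align*}
Rescale so that $\rho_n=1$. Lemma \ref{lem.cacc} bounds $u$ and $p-p_{D_{1/2}}$ in $L^rL^2(D_{1/2})$ by $C(Y_n(u)+e_n)$. Then \eqref{LEI} gives
\begin{equation}\label{rec1}
e_{n+1}\lec e_n^{1/2}\big(Y_n(u)+e_n\big).
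\end{equation}
We claim that
\begin{equation}\label{rec2}
Y_n(u)\lec\e\rho_n^\beta+\sum_{j=0}^n(\rho_n/\rho_j)^\beta e_j .
\end{equation}

Let $\psi_j$ cut off between $D_{\rho_j/2}$ and $D_{\rho_j}$, and put $F=u\otimes u$. We write $u_0=T_1u_0+(u_0-T_1u_0)$ and
\[
F=(1-\psi_0)F+\sum_{j<n}(\psi_j-\psi_{j+1})1_{I_{j+1}}F+\sum_{j<n}\psi_j1_{I_j\setminus I_{j+1}}F+\psi_n1_{I_n}F,
\]
and apply $\cS$ to each piece.
\begin{itemize}
\item The pair $(u_0-T_1u_0,(1-\psi_0)F)$ vanishes near $x$. By \eqref{s2} it contributes $O(\e\rho_n^\beta)$ to $Y_n$.
\item The $j$-th term of the first sum vanishes in $D_{\rho_j/8}$. By \eqref{nonlin} and \eqref{s2} at scale $\rho_j$, it contributes $O((\rho_n/\rho_j)^\beta e_j)$.
\item For the $j$-th term of the second sum, rescale so that $\rho_j=1$. The stress is switched off a fixed time before $I_{j+2}$. On $I_{j+2}$, analyticity of $e^{-tA}$ in $H$ bounds $U$ and $\pd_tU$ in $V\subset L^6$ by $Ce_j$. Since $\|h\|_{H^{-1}(D_\rho)}\lec\rho^2\|h\|_6$, the contribution is $O((\rho_n/\rho_j)^{1/2}e_j)$ when $n\ge j+2$. For $n=j+1$ use \eqref{s1}.
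\item In the same way, $e^{-tA}T_1u_0$ contributes $O(\e\rho_n^{1/2})$.
\item The last piece contributes $O(e_n)$, by \eqref{s1} at scale $\rho_n$.
\end{itemize}
This proves \eqref{rec2}.

We have $e_0\lec\e^2$. If $e_j\le K^2\e^2\rho_j^{2\beta}$ for $j\le n$, then \eqref{rec1} and \eqref{rec2} give
\[
e_{n+1}\le CK(1+K^2\e)\,\e^2\rho_{n+1}^{2\beta}.
\]
The induction closes if $K$ is large and $\e_2=K^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exist}, part 2]
\emph{1. Small data.} Let $a_0\in E^2$ with $\|a_0\|_*\le\e$ small, and put $c_1=c\,2^{-N}$. Part 1 and Lemma \ref{lem.apriori} give a local energy solution $a$ on $[0,c_1]$ with values in $E^2$. We claim that $\sup_t\|a(t)\|_*\lec\e$.

For $\rho\le1$, the datum rescaled by $\rho$ has uniformly local norm at most $\e\rho^\beta$. So \eqref{apriori} gives
\begin{equation}\label{scales}
\sup_{t\le c_1\rho^2}\|a(t)\|^2_{D_\rho(x)}+\int_0^{c_1\rho^2}\|\nb a\|^2_{D_\rho(x)}\,dt\lec\e^2\rho^{1+2\beta}.
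\end{equation}
Fix $t\in(0,c_1]$. Then \eqref{scales} gives the claimed bound at all radii in $[\sqrt t,1]$. With $\rho=\sqrt{t/c_1}$, it also shows that the solution rescaled by $\sqrt t$ satisfies the hypothesis of Lemma \ref{lem.reg}, with $C\e t^{\beta/2}$ in place of $\e$. That lemma gives the bound at smaller radii.

\emph{2. Continuation.} Let $u_0\in E^2$, and let $u$ be a local energy solution on $[0,T_0]$. By Lemma \ref{lem.apriori}, $\cE_k(T_0)\to0$ as $|k|\to\infty$. After rescaling by $\sqrt{T_0}$, Lemma \ref{lem.reg} yields
\[
\lim_{|x|\to\infty}\ \sup_{\rho\le1}\rho^{-1/2-\beta}\|u(T_0)\|_{D_\rho(x)}=0 .
\]
Truncate about the origin, and put $w_0=T_Ru(T_0)$ and $a_0=u(T_0)-w_0\in E^2$. By the last limit and Lemma \ref{lem.trunc}, $\|a_0\|_*\to0$ as $R\to\infty$. For large $R$, Step 1 and Lemma \ref{lem.pert} give a local energy solution on $[T_0,T_0+c_1]$ starting from $u(T_0)$. Its final value lies in $E^2$.

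Since $c_1$ depends only on $L$, repeating this step covers $[0,\infty)$. The concatenation is a local Leray solution on each finite interval. Condition (c) of Theorem \ref{thm.equiv} is additive over consecutive intervals, so it is a local energy solution.
\end{proof}

\section{An application: decaying parasitic solutions}\label{sec.cone}

\begin{proof}[Proof of Theorem \ref{thm.cone}]
The set $S=\Om\cap\mathbb S^2$ is a cap of polar angle $3\pi/4$. The function $x_1$ has mean zero on $S$, and
\[
\int_S|\nb_Sx_1|^2=2\int_Sx_1^2+\int_{\pd S}x_1\pd_nx_1<2\int_Sx_1^2 .
\]
So the first nonzero Neumann eigenvalue of $S$ is $\mu(\mu+1)$ with $0<\mu<1$. Let $Y$ be an eigenfunction and $\Phi=|x|^\mu Y(x/|x|)$. Then $\Phi$ is harmonic with zero Neumann data, and $|\nb\Phi|\lec|x|^{\mu-1}$. Hence $f=\nb\Phi\in E^2$.

We solve \eqref{NS} with zero datum and body force $f$, by the argument of Section \ref{sec.local}. The following changes are needed.
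\begin{itemize}
\item The solution operator becomes $\cS(u_0,F)+\int_0^t\cS(f,0)\,ds$. It satisfies \eqref{s1} and \eqref{s3}, with $\|f\|_{Q_k}$ added to $m_k$.
\item The proof of Theorem \ref{thm.equiv} is unchanged, since the force cancels in $u-U$.
\item The inequality \eqref{LEI} gains the term $2\iint\phi f\cdot u$. By Young's inequality, Lemma \ref{lem.apriori} holds with $\|f\|_\uloc$ in place of $\|u_0\|_\uloc$, and its decay statement holds because $f\in E^2$.
\item The finite energy approximations use the forces $T_Rf\in H$.
\end{itemize}
We obtain a solution $(u,p)$ on some interval $[0,T]$, with $\cE_k(T)\to0$ and $\osc_RP(T)=O(\log R)$.

Since $\int\phi f\cdot u=-\int\Phi\,u\cdot\nb\phi$, the pair $(u,p-\Phi)$ is a local Leray solution of the unforced problem, with zero datum. At time $T$ its integrated pressure has oscillation comparable to $R^\mu$. By Theorem \ref{thm.equiv} it is not mild. In particular $u\not\equiv0$.
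\end{proof}

\end{document}
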